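\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lc}{\mathscr{H}}
\newcommand{\mf}{\mathfrak}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

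\title{Local cohomology and Kashiwara's theorem for singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara's theorem implies that a $\D$-module supported on a smooth subvariety is generated by the sections that the ideal of the subvariety annihilates. On a singular variety this operation has to be iterated. We show that the number of iterations is at most the multiplicity, and that on a mixed Hodge module each iteration absorbs as many steps of the Hodge filtration as the order of the ideal along the remaining support. It follows that, for any polynomial $f$ in $n$ variables, all of $\C[x_1,\dots,x_n]_f$ is reached from the polynomials in fewer than $\sqrt{2n}$ rounds of dividing by $f$ and differentiating. The generic determinant needs $\sqrt n$ rounds, and it attains our bound on the Hodge filtration at every step. In higher codimension, we give a square-root bound for the number of longest gaps between nonzero local cohomology modules.
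\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}\label{sec:over}
Let $X$ be a smooth irreducible complex variety of dimension $n$, and let $Z\subsetneq X$ be a closed subscheme with ideal $\I$. The sheaves $\lc^q_Z(\cO_X)$ underlie mixed Hodge modules \cite{saito90,MP4}. Their composition factors and weights have been determined for determinantal varieties \cite{RWW,characters,PR,MHM} and for Schubert varieties in Grassmannians and other Hermitian symmetric spaces \cite{schubert,hermitian}. These formulas show a quadratic growth. For the determinant, or for the Schubert divisor in a Grassmannian, the $s$-th composition factor has support of codimension $s^2$, and its Hodge filtration starts in level $\binom s2$. We show here that this is the extreme case of an inequality that holds for every hypersurface.

The inequality concerns the failure of Kashiwara's theorem. Let $\M$ be a quasi-coherent $\D_X$-module supported on $Z$. We define its \defi{Kashiwara filtration} by
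\[
K_0\M=0,\qquad K_{s+1}\M=\D_X\cdot\{m\in\M \mid \I\, m\subseteq K_s\M\}.
\]
This is the largest filtration starting from zero whose quotients are generated by $\cO_Z$-submodules. If $Z$ is smooth then $K_1\M=\M$ \cite[Theorem 1.6.1]{htt}. Kashiwara's equivalence was extended to cuspidal varieties in \cite{SS,BN}, but it fails for most singularities, including quadric cones.

Assume that $Z$ is equidimensional. For $i\geq1$, let $Z_i$ be the closed set of points where $Z$ has multiplicity at least $i$, and put
\[
\rho_i=\min\{\ord_x(\I)\mid x\in Z_i\},
\]
with $\rho_i=\infty$ if $Z_i$ is empty. Here $\ord_x(\I)$ is the largest $\rho$ with $\I_x\subseteq\mf m_x^{\rho}$.

\begin{theoremA}
Let $Z\subsetneq X$ be an equidimensional closed subscheme, let $\M$ be a quasi-coherent $\D_X$-module supported on $Z$, and let $s\geq0$.
\begin{enumerate}
\item The quotient $\M/K_s\M$ is supported on $Z_{s+1}$. In particular, $K_e\M=\M$ if $Z$ has multiplicity at most $e$ everywhere.
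\item If $\M$ underlies a mixed Hodge module with $F_{k_0-1}\M=0$, then
\[
F_k\M\subseteq K_s\M\qquad\text{for all } k<k_0+\rho_1+\cdots+\rho_s.
\]
\end{enumerate}
\end{theoremA}

The closest earlier results compare the Hodge filtration on local cohomology with powers of $\I$. For a divisor, $F_k$ consists of poles of order at most $k+1$ (see \cite{MP1}). In any codimension, Chen--Dirks--Olano \cite{CDO} proved that $F_k\lc^q_Z(\cO_X)$ lies in the image of $\sExt^q(\cO_X/\I^{(k+1)},\cO_X)$ for $Z$ reduced, answering a question of Musta\c{t}\u{a}--Popa \cite{MP4}. These statements spend one power of $\I$ for each step of $F_\bullet$. By Theorem A, the same power of $\I$ pays for more and more steps as the support moves into the singular locus.

The proof has two ingredients. In Section \ref{sec:hodge} we show that a function vanishing to order $\rho$ along the support of a mixed Hodge module lowers the Hodge filtration by $\rho$. In Section \ref{sec:kash} we prove Kashiwara's generation statement for modules supported on an equimultiple locus. Section \ref{sec:apps} contains the applications, which we state next.

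\subsection{Statement of results for hypersurfaces}\label{sec:state}
Let $Z$ be a nonzero effective divisor, possibly non-reduced, with local equation $f$. The Kashiwara filtration of $\lc^1_Z(\cO_X)=\cO_X(*Z)/\cO_X$ is $B_\bullet/\cO_X$, where
\[
B_0=\cO_X,\qquad B_{s+1}=\D_X\cdot\frac1f\,B_s .
\]
Let $\ell(Z)$ be the least $s$ with $B_s=\cO_X(*Z)$. It counts the rounds of division and differentiation needed to produce every function with poles on $Z$.

A mixed Hodge module is \defi{of Tate type} if each of its simple constituents is generically a variation of Hodge structure of a single type $(a,a)$. This holds for local cohomology supported in a Schubert variety of any $G/P$, whose constituents are Tate twists of intersection cohomology modules \cite{schubert}.

\begin{theorem}\label{main}
Let $Z$ be a nonzero effective divisor on a smooth $n$-dimensional variety $X$, and let $s\geq0$.
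\begin{enumerate}
\item We have $F_k\cO_X(*Z)\subseteq B_s$ for all $k<\binom{s+1}2$.
\item The support of $\cO_X(*Z)/B_s$ lies in $Z_{s+1}$ and has codimension at least $\binom{s+2}2$ in $X$. In particular,
\[
\binom{\ell(Z)+1}{2}\leq n,\qquad\text{so that}\qquad \ell(Z)<\sqrt{2n}.
\]
\item If $\lc^1_Z(\cO_X^H)$ is of Tate type, then this codimension is at least $(s+1)^2$, and $\ell(Z)\leq\sqrt n$.
\item For the determinant of a generic $r\times r$ matrix, the bounds in \textup{(1)} and \textup{(3)} are attained for every $s<r$, and $\ell(Z)=r=\sqrt n$.
\end{enumerate}
\end{theorem}

The first example shows that neither the pole order nor the weight filtration gives a bound better than linear in $n$.

\begin{example}\label{ex:quadric}
Let $R=\C[x_1,\dots,x_n]$, let $f\in R$ be homogeneous, and let $U=\{f\neq0\}$. The quotient $R_f/\sum_i\partial_iR_f\cong H^n(U,\C)$ is concentrated in degree $-n$, and the image of $\D f^{-j}$ in it equals the image of $Rf^{-j}$.

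Take $f=x_1^2+\cdots+x_{2m}^2$ with $m\geq2$. Then $H^n(U,\C)\neq0$, while $Rf^{-m+1}$ vanishes in degree $-n$. So a pole of order $n/2$ is needed to generate $R_f$. Nevertheless $\ell(Z)=2$, because $Z$ has multiplicity at most two.

For $f=x_1\cdots x_n$, the module $R_f/R$ has $n$ nonzero weight quotients, whereas $\ell(Z)=1$.\hfill$\diamond$
\end{example}

\begin{example}
Let $f=x^3+y^3+z^3$. Then $H^3(U,\C)$ has dimension two, and $Rf^{-1}$ has dimension one in degree $-3$. Hence $\ell(Z)\geq2$, and equality holds in Theorem \ref{main}(2). The hypothesis in (3) therefore cannot be removed.\hfill$\diamond$
\end{example}

\begin{example}
Every Schubert divisor in a flag variety $G/P$ satisfies $\ell(Z)^2\leq\dim G/P$, by Theorem \ref{main}(3). Equality holds for $\operatorname{Gr}(r,2r)$, where the Schubert divisor meets the opposite big cell in the determinant hypersurface.\hfill$\diamond$
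\end{example}

\subsection{Higher codimension}
Suppose that $\cO_Z$ has projective dimension at most $p$ at every point. In positive characteristic, $\lc^q_Z(\cO_X)$ vanishes for $q>p$ \cite{PS}. In characteristic zero this is true when the depth $n-p$ is at most three \cite{DT}, and false in general. For the maximal minors of a $t\times(t+p-1)$ matrix, the nonzero modules occur in degrees $i(p-1)+1$ for $1\leq i\leq t$ \cite{RWW}. Our next result says that gaps of this length can only occur about as rarely as they do there.

\begin{theorem}\label{gaps}
Let $Z\subseteq X$ be a nonempty closed subscheme of codimension at least two, and assume that $\cO_Z$ has projective dimension at most $p$ at every point. Let $q_1<\cdots<q_m$ be the degrees in which $\lc^q_Z(\cO_X)\neq0$. Then $q_{i+1}-q_i\leq p-1$ for all $i$. If equality holds for $t-1$ values of $i$, then
\[
F_k\lc^{q_m}_Z(\cO_X)=0\quad\text{for }k<\binom t2,\qquad\text{and}\qquad n\geq q_m+t(t-1).
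\]
The first bound is attained by maximal minors for all $p\geq2$ and $t\geq1$.
\end{theorem}

If all gaps have length $p-1$, the local cohomological dimension is therefore at most $p+(p-1)\sqrt n$. The main question that this suggests is whether a bound of order $\sqrt n$ holds for fixed $p$ with no condition on the gaps. We have not been able to settle it, because our argument does not force the order of $\I$ to increase across shorter gaps. We also do not know the best asymptotic constant in Theorem \ref{main}(2), which lies between $1$ and $\sqrt2$.

\section{Orders of vanishing and the Hodge filtration}\label{sec:hodge}

\subsection{Mixed Hodge modules and local cohomology}\label{sec:background}
We use left $\D$-modules and algebraic mixed Hodge modules with rational coefficients \cite{saito88,saito90}. The module $\cO_X^H$ has weight $n$, and its Hodge filtration jumps in level $0$. We need the following facts.

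\smallskip
\noindent\textbf{(H1)} Morphisms are strict for $F_\bullet$ and $W_\bullet$. Each $\gr^W_w\M$ is semisimple as a $\D_X$-module, and is a direct sum of pure Hodge modules with strict support.

\smallskip
\noindent\textbf{(H2)} Let $i:S\hookrightarrow X$ be a closed subset. The largest $\D_X$-module quotient of $\M$ supported on $S$ underlies the quotient $\mathcal H^0i_*i^*\M$ of mixed Hodge modules. An object of $\mathrm D^b\mathrm{MHM}(X)$ whose cohomology is supported on $S$ is represented by a bounded complex of mixed Hodge modules supported on $S$ \cite[(4.2.10)]{saito90}.

\smallskip
\noindent\textbf{(H3)} If $\M$ is supported on $S$ and $g$ vanishes on $S$, then $gF_k\M\subseteq F_{k-1}\M$ \cite[Lemme 3.2.6]{saito88}.

\smallskip
\noindent\textbf{(H4)} For a closed subset $Y$, the module $\lc^q_Y(\cO_X^H)$ has weights $\geq n+q$, and $F_{-1}\lc^q_Y(\cO_X)=0$. The first statement holds because $i^!$ does not lower weights. For the second see \cite{MP4}.

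\smallskip
\noindent\textbf{(H5)} Let $h$ be a regular function on $X$, and let $\cB=\bigoplus_{i\geq0}\M\,\partial_t^i$ be the direct image of $\M$ under the graph embedding $t=h$. Up to a shift of indices, $F_k\cB=\bigoplus_iF_{k-i}\M\,\partial_t^i$. Let $V^\bullet\cB$ be the Kashiwara--Malgrange filtration, with $\partial_tt-\alpha$ nilpotent on $\gr_V^\alpha$. By \cite[3.2.1--3.2.3]{saito88} and \cite[Section 2]{saito90},
\begin{equation}\label{eq:Vgen}
F_k\cB=\sum_{i\geq0}\partial_t^i\,(F_{k-i}\cB\cap V^0\cB),
\end{equation}
and a section of $V^{>0}\cB$ belongs to $F_k\cB$ as soon as it does so on $\{t\neq0\}$. Moreover $\gr^0_V\cB$, with the induced filtration suitably shifted, underlies a mixed Hodge module on $X$ supported on $\Supp(\M)\cap\{h=0\}$.

\smallskip
We also record the numerical data of a constituent. Let $\cL$ be a nonzero pure Hodge module of weight $w$, with strict support $T$ of codimension $d$. Generically, $\cL$ is the direct image of a variation of Hodge structure $\mathcal V$ of weight $w-n+d$. Let $a\leq b$ be the least and greatest integers $j$ with $\gr_F^j\mathcal V\neq0$. Hodge symmetry gives
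\begin{equation}\label{eq:sym}
a+b=w-n+d.
\end{equation}
On this open set, $F_k\cL=\bigoplus_\alpha F^{\,d+|\alpha|-k}\mathcal V\,\partial^\alpha$ in normal coordinates. As $\cL$ has no nonzero submodule or quotient with smaller support,
\begin{equation}\label{eq:levels}
\min\{k\mid F_k\cL\neq0\}=d-b,\qquad\text{and}\qquad \D_X\cdot F_{d-a}\cL=\cL .
\end{equation}
The use of weights and Hodge symmetry to bound local cohomology is not new; see for instance \cite{burke}.

\subsection{Symbolic powers lower the Hodge filtration}
We say that $g\in\cO_X$ has \defi{order at least $\rho$ along} a closed set $S$ if $\ord_x(g)\geq\rho$ for all closed points $x\in S$. This means that $g$ lies in the $\rho$-th symbolic power of the ideal of $S$. Fact (H3) controls ordinary powers only, so we need the following extension.

\begin{prop}\label{lower}
Let $\M$ be a mixed Hodge module supported on $S$, and let $g$ have order at least $\rho$ along $S$. Then $gF_k\M\subseteq F_{k-\rho}\M$ for all $k$.
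\end{prop}

\begin{proof}
We may assume that $X$ is affine, and we argue by induction on $\dim S$. Over an open set where $S$ is smooth, $g$ belongs to the $\rho$-th ordinary power of the ideal of $S$, and the claim follows from (H3). This covers the case $\dim S\leq0$.

In general, choose a function $h$ that vanishes on the singular locus of $S$ and on no irreducible component of $S$. Form $\cB$ as in (H5). Multiplication by $g$ preserves $V^\bullet\cB$ and commutes with $\partial_t$, and the claim for $\M$ is equivalent to the claim for $\cB$. By (\ref{eq:Vgen}) it is enough to show that $gu\in F_{k-\rho}\cB$ for $u\in F_k\cB\cap V^0\cB$.

The induction hypothesis applies to $\gr_V^0\cB$, which is supported on $S\cap\{h=0\}$. It allows us to write
\[
gu=u_1+u_2,\qquad u_1\in F_{k-\rho}\cB\cap V^0\cB,\quad u_2\in V^{>0}\cB .
\]
On $\{t\neq0\}$ we have $gu\in F_{k-\rho}\cB$, since $S\setminus\{h=0\}$ is smooth. Thus $u_2$ lies in $F_{k-\rho}\cB$ on $\{t\neq0\}$, and by (H5) it does so everywhere.
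\end{proof}

The version for complexes will be used in Section \ref{sec:gaps}.

\begin{lemma}\label{derived}
Let $C\in\mathrm D^b\mathrm{MHM}(X)$ have cohomology supported on $S$, and suppose that $F_{k_0-1}\mathcal H^j(C)=0$ for all $j$. Let $\I$ be an ideal of order at least $\rho$ along $S$. For $k<k_0+\rho$, the subsheaf $F_k\mathcal H^j(C)$ lies in the image of
\[
\sExt^j_{\cO_X}(\cO_X/\I,C)\longrightarrow\mathcal H^j(C).
\]
\end{lemma}

\begin{proof}
We may assume $k\geq k_0$. By (H2), represent $C$ by a complex $C^\bullet$ of mixed Hodge modules supported on $S$. Strictness shows that $F_{k_0-1}C^\bullet$ is acyclic, so $C^\bullet\to\overline C{}^\bullet=C^\bullet/F_{k_0-1}C^\bullet$ is a quasi-isomorphism of complexes of $\cO_X$-modules. The subcomplex $F_kC^\bullet/F_{k_0-1}C^\bullet$ has cohomology $F_k\mathcal H^j(C)$, and Proposition \ref{lower} shows that $\I$ kills it. Its inclusion in $\overline C{}^\bullet$ therefore factors through $\sHom(\cO_X/\I,\overline C{}^\bullet)$, and hence through $R\sHom(\cO_X/\I,C)$.
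\end{proof}

\section{The Kashiwara filtration of a singular variety}\label{sec:kash}

\subsection{Modules supported on an equimultiple locus}
We use Kashiwara's lemma in its elementary form. If $N$ is a module over the Weyl algebra in $z_1,\dots,z_c$ on which each $z_i$ is locally nilpotent, and $N_0$ is the common kernel of the $z_i$, then $N=\bigoplus_\alpha\partial^\alpha N_0$. Writing $\partial^{[\alpha]}=(-\partial)^\alpha/\alpha!$, we have
\begin{equation}\label{eq:weyl}
z_i\,\partial^{[\alpha]}u=\partial^{[\alpha-e_i]}u\qquad(u\in N_0),
\end{equation}
where the right side is zero if $\alpha_i=0$. In particular each $z_i$ is surjective on $N$.

The next proof begins with the classical description of equimultiple loci by generic projections (see \cite{villamayor}). The trace of the projection then takes the place of a retraction onto $Z$.

\begin{prop}\label{equi}
Let $Z$ be equidimensional, and let $S\subseteq Z$ be a closed subset on which $Z$ has constant multiplicity $e$. Every quasi-coherent $\D_X$-module $\N$ supported on $S$ satisfies $K_1\N=\N$.
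\end{prop}

\begin{proof}
Fix a closed point $x\in S$. Let $R=\widehat\cO_{X,x}$, $I=\I R$, $Q=R/I$ and $N=R\otimes\N_x$, and let $\mf a\subseteq R$ be the radical ideal of $S$. Both the annihilator of $\I$ and the span under derivations commute with completion. By faithful flatness, it suffices to show that $N$ is generated over $R\langle\partial_1,\dots,\partial_n\rangle$ by elements killed by $I$.

Choose coordinates $y_1,\dots,y_{n-c},z_1,\dots,z_c$ on $R$, where $n-c=\dim Q$, so that the $y_i$ generate a reduction of the maximal ideal of $Q$. Then $Q$ is a finite module of rank $e$ over $A=\C[[y]]$. For $g\in R$ set
\[
\tau(g)=\frac1e\operatorname{tr}\big(g\mid Q\otimes_A\operatorname{Frac}(A)\big).
\]
Since $A$ is normal, this defines an $A$-linear map $\tau:R\to A$ with $\tau(1)=1$ and $\tau(I)=0$. Put $\mf b=\mf a\cap A$. We claim that
\begin{equation}\label{eq:claims}
\sqrt{\mf bQ}=\mf aQ,\qquad\text{and}\qquad g-\tau(g)\in\mf a\quad\text{for all }g\in R.
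\end{equation}

Let $\mf p$ be a prime of $A$ containing $\mf b$. Since $Q$ is equidimensional, every prime $P$ of $Q$ over $\mf p$ has the same height as $\mf p$. The projection formula for multiplicities reads
\[
e=\sum_{P}[\kappa(P):\kappa(\mf p)]\;e(\mf pQ_P)\ \geq\ \sum_{P}[\kappa(P):\kappa(\mf p)]\;e(Q_P).
\]
By lying over, one of these primes $P$ contains $\mf aQ$. For that prime $e(Q_P)\geq e$, because multiplicity is upper semicontinuous on $Z$ and is preserved by the regular homomorphism $\cO_{Z,x}\to Q$. So $P$ is the only prime over $\mf p$, and $\kappa(P)=\kappa(\mf p)$. This proves the first claim.

Given $g\in R$, choose $\beta\in A_{\mf p}$ with $g-\beta\in PQ_P=\sqrt{\mf pQ_{\mf p}}$. The eigenvalues of $g-\beta$ are integral over the ideal $\mf pA_{\mf p}$, in the sense that they satisfy a monic equation whose other coefficients lie in it. Hence $\tau(g)-\beta\in\mf pA_{\mf p}$, and $g-\tau(g)\in P$. Every prime of $Q$ containing $\mf aQ$ arises in this way, so (\ref{eq:claims}) holds.

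Replace $z_i$ by $z_i-\tau(z_i)$. Then $z_i\in\mf a$, so the $z_i$ are locally nilpotent on $N$, and $N$ is generated by their common kernel $N_0$. For $u\in N_0$ and $g\in R$, define
\[
\Theta_g(u)=\sum_{\alpha\in\mathbb N^c}\partial_z^{[\alpha]}\,\tau(gz^\alpha)\,u .
\]
The element $u$ is killed by some $\mf b^l$, and (\ref{eq:claims}) gives $\tau(\mf a^j)\subseteq\mf b^l$ for $j\gg0$. Hence the sum is finite, and it vanishes if $g\in(z)^j$. By (\ref{eq:weyl}) we have $z_i\Theta_g(u)=\Theta_{z_ig}(u)$, and $\Theta_g(u)$ is $A$-linear in $g$. Since $R=A[z]+(z)^j$, it follows that $g\,\Theta_1(u)=\Theta_g(u)$ for every $g\in R$. In particular, $I$ kills $\Theta_1(u)$.

Finally, $\tau(z^\alpha)\in\mf b$ for $\alpha\neq0$, by (\ref{eq:claims}). Thus $u-\Theta_1(u)$ is a sum of derivatives of elements of $N_0$ killed by $\mf b^{l-1}$. Induction on $l$ shows that $u$ lies in the submodule generated by $\Theta_1(N_0)$, as required.
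\end{proof}

For a single equation, equimultiplicity also gives divisibility.

\begin{lemma}\label{divisible}
Let $\N$ be a quasi-coherent $\D_X$-module supported on $S$, and let $x\in S$. If $f$ has order at least $\rho\geq1$ along $S$ and $\ord_x(f)=\rho$, then $f\N_x=\N_x$.
\end{lemma}

\begin{proof}
Let $R$, $N$ and $\mf a$ be as above. By Weierstrass preparation and a translation of $z$, we may assume, up to a unit, that
\[
f=z^\rho+a_2z^{\rho-2}+\cdots+a_\rho,\qquad a_i\in\C[[y_1,\dots,y_{n-1}]].
\]
The derivatives $\partial_z^jf$ with $j<\rho$ lie in $\mf a$, so $z$ and all the $a_i$ lie in $\mf a$. Let $N^{(l)}\subseteq N$ be the annihilator of $(a_2,\dots,a_\rho)^l$. These submodules exhaust $N$ and are stable under $z$ and $\partial_z$. Therefore $z^\rho$ is surjective on $N^{(l)}$. As $f-z^\rho$ maps $N^{(l)}$ into $N^{(l-1)}$, induction on $l$ shows that $f$ is surjective on $N^{(l)}$.
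\end{proof}

\subsection{Proof of Theorem A}
Both parts go by induction on $s$, and both are clear for $s=0$. Note that $K_{s+1}\M/K_s\M=K_1(\M/K_s\M)$.

(1) Suppose that $\M/K_s\M$ is supported on $Z_{s+1}$. On the open set $X\setminus Z_{s+2}$, the multiplicity of $Z$ along $Z_{s+1}$ is constant. Proposition \ref{equi} gives $K_{s+1}\M=\M$ there.

(2) Suppose that the statement holds for $s$. If $Z_{s+1}$ is empty then $K_s\M=\M$, and there is nothing to prove. Otherwise let $\M'$ be the largest quotient of $\M$ supported on $Z_{s+1}$. It is a mixed Hodge module by (H2), and part (1) gives surjections of $\D_X$-modules
\[
\M\longrightarrow\M'\longrightarrow\M/K_s\M .
\]
Let $k<k_0+\rho_1+\cdots+\rho_{s+1}$. By Proposition \ref{lower}, the image of $\I F_k\M$ in $\M'$ lies in $F_{k-\rho_{s+1}}\M'$. By strictness this is the image of $F_{k-\rho_{s+1}}\M$, which is contained in $K_s\M$ by induction. Hence $\I F_k\M\subseteq K_s\M$, and so $F_k\M\subseteq K_{s+1}\M$.\qed

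\subsection{Weights and codimension}
The submodules $K_s\M$ need not be Hodge submodules. We can still compare them with the weight filtration, and this turns Theorem A into a bound on supports.

\begin{theorem}\label{codim}
Let $Z$ be equidimensional, let $Y\subseteq Z$ be a closed subset, and let $\M=\lc^q_Y(\cO_X)$, with its Kashiwara filtration relative to $Z$. Put $\sigma_s=\rho_1+\cdots+\rho_s$. Every irreducible component of $\Supp(\M/K_s\M)$ has codimension
\[
d\geq q+s+\sigma_s .
\]
If $\M$ is of Tate type, then $d\geq q+s+2\sigma_s$.
\end{theorem}

\begin{proof}
Let $T$ be such a component. After shrinking $X$ around its generic point, we may assume that $T=\Supp(\M/K_s\M)$ and that the support of every constituent of $\M$ contains $T$. Shrinking does not decrease $\sigma_s$.

A simple $\D_X$-module supported on $Z$ has a nonzero subsheaf killed by $\I$, and that subsheaf generates it. By (H1), the inclusion $W_{w-1}\M\subseteq K_i\M$ therefore implies $W_w\M\subseteq K_{i+1}\M$. With (H4) we get $W_{n+q+s-1}\M\subseteq K_s\M$.

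Let $w$ be minimal with $W_w\M\not\subseteq K_s\M$, so that $w\geq n+q+s$. Some summand $\cL$ of $\gr^W_w\M$ with strict support maps nontrivially to $\M/K_s\M$. Its support is contained in $T$ and contains $T$, so it equals $T$. Let $a\leq b$ be its extreme Hodge indices, as in Section \ref{sec:background}.

By (H4) and Theorem A(2), the subsheaf $F_k\cL$ maps to zero for $k<\sigma_s$. Since $F_{d-a}\cL$ generates $\cL$, we obtain
\[
d-a\geq\sigma_s .
\]
Also $b\leq d$, by (H4) and (\ref{eq:levels}). Then (\ref{eq:sym}) gives $a\geq w-n\geq q+s$, which proves the first inequality. In the Tate case $2a=w-n+d\geq q+s+d$, which proves the second.
\end{proof}

\section{Hypersurfaces and determinantal varieties}\label{sec:apps}

\subsection{Hypersurfaces}
We prove parts (1)--(3) of Theorem \ref{main}. The multiplicity of a divisor at a point is the order of its equation, so $\rho_i\geq i$ and $\sigma_s\geq\binom{s+1}2$. Apply Theorem A to $\M=\lc^1_Z(\cO_X)$ with $k_0=0$. This gives (1) and the first assertion of (2). Theorem \ref{codim} with $q=1$ gives the codimension bounds
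\[
1+s+\binom{s+1}2=\binom{s+2}2,\qquad\text{and}\qquad 1+s+2\binom{s+1}2=(s+1)^2 .
\]
Taking $s=\ell(Z)-1$ yields the bounds on $\ell(Z)$.

\subsection{The determinant}\label{sec:det}
We now prove Theorem \ref{main}(4). Let $R$ be the coordinate ring of the space of $r\times r$ matrices, so that $n=r^2$, and let $f=\det$. As a representation of $\operatorname{GL}_r\times\operatorname{GL}_r$, the ring $R_f$ is a multiplicity-free sum of irreducibles $R_\lambda$, indexed by the sequences $\lambda_1\geq\cdots\geq\lambda_r$ of integers. Division by $f$ subtracts $1$ from each $\lambda_i$.

By \cite{characters}, the chain $R\subset\D f^{-1}\subset\cdots\subset\D f^{-r}=R_f$ is a composition series. Its $s$-th quotient is the intersection cohomology module of the matrices of rank $\leq r-s$, and consists of the $R_\lambda$ with $\lambda_{r-s}\geq-s\geq\lambda_{r-s+1}$. With the convention $\lambda_0=\infty$, it follows that
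\[
\D f^{-s}=\bigoplus_{\lambda_{r-s}\geq-s}R_\lambda .
\]
Let $s<r$. A weight $\lambda$ of $f^{-1}\D f^{-s}$ satisfies $\lambda_{r-s-1}\geq\lambda_{r-s}\geq-s-1$. Hence $f^{-1}\D f^{-s}\subseteq\D f^{-s-1}$, and by induction $B_s=\D f^{-s}$ for all $s\leq r$. In particular $\ell(Z)=r$, and for $s<r$ the support of $R_f/B_s$ has codimension $(s+1)^2$.

The factor $B_{s+1}/B_s$ is $\gr^W_{n+s+1}R_f$, and it is of Tate type \cite{PR,MHM,schubert}. By (\ref{eq:sym}) and (\ref{eq:levels}), its Hodge filtration starts in level
\[
\frac{(s+1)^2-(s+1)}2=\binom{s+1}2 .
\]
So $F_kR_f\not\subseteq B_s$ for $k=\binom{s+1}2$. This completes the proof of Theorem \ref{main}.

\subsection{Application to gaps in local cohomology}\label{sec:gaps}
Let $Z$ and $p$ be as in Theorem \ref{gaps}. Equidimensionality is not needed here. We abbreviate $H^j=\lc^j_Z(\cO_X)$, and define
\begin{gather*}
S(q)=\bigcup_{j\geq q}\Supp H^j,\qquad \rho(q)=\min_{x\in S(q)}\ord_x(\I),\\
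k(q)=\min\{k\mid F_kH^j\neq0\text{ for some }j\geq q\},
\end{gather*}
where the minimum of the empty set is $\infty$. Both $\rho(q)$ and $k(q)$ are nondecreasing in $q$.

\begin{prop}\label{recursion}
For $2\leq q\leq q_m$ we have $k(q+p-1)\geq k(q)+\rho(q)$.
\end{prop}

\begin{proof}
Let $C=\tau_{\geq q}R\Gamma_Z(\cO_X^H)$. Apply $R\sHom(\cO_Z,-)$ to the triangle
\[
\tau_{<q}R\Gamma_Z(\cO_X)\longrightarrow R\Gamma_Z(\cO_X)\longrightarrow C\overset{+1}\longrightarrow .
\]
The first term gives a complex with cohomology in degrees $\leq q+p-1$. The second gives $R\sHom(\cO_Z,\cO_X)$, with cohomology in degrees $\leq p$. Since $q\geq2$, we find that $\sExt^j(\cO_Z,C)=0$ for $j\geq q+p-1$. By Lemma \ref{derived}, $F_kH^j=0$ for these $j$ and all $k<k(q)+\rho(q)$.
\end{proof}

\begin{lemma}\label{orderjump}
We have $q_{i+1}-q_i\leq p-1$. If equality holds, then $\rho(q_{i+1})>\rho(q_i)$.
\end{lemma}

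\begin{proof}
Consider the spectral sequence
\[
E_2^{u,v}=\sExt^u(\cO_Z,H^v)\ \Longrightarrow\ \sExt^{u+v}(\cO_Z,\cO_X),
\]
in which $E_2^{u,v}=0$ for $u>p$. Assume that $q_{i+1}-q_i\geq p-1$. Fix a closed point $x\in S(q_{i+1})$, and let $v$ be the least integer greater than $q_i$ with $H^v_x\neq0$. Then $(E_2^{0,v})_x\neq0$. Since $v\geq q_i+p-1>p$, this term cannot survive.

The differentials leaving it land in subquotients of $E_2^{u,\,v-u+1}$ for $2\leq u\leq p$. By the choice of $v$, such a term can be nonzero at $x$ only if $u=p$ and $v=q_i+p-1$. This proves the first assertion. It also shows that
\begin{equation}\label{eq:topext}
\sExt^p(\cO_Z,H^{q_i})_x=\sExt^p(\cO_Z,\cO_X)_x\otimes H^{q_i}_x\neq0 .
\end{equation}

Suppose that $\ord_x(\I)=\rho(q_i)$, and choose $f\in\I_x$ of this order. Near $x$, the function $f$ has order at least $\rho(q_i)$ along $S(q_i)$. By Lemma \ref{divisible} it is surjective on $H^{q_i}_x$. It also kills $\sExt^p(\cO_Z,\cO_X)_x$, which contradicts (\ref{eq:topext}). Hence $\ord_x(\I)>\rho(q_i)$ for every $x\in S(q_{i+1})$.
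\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
Let $i_1<\cdots<i_{t-1}$ be indices $i$ with $q_{i+1}-q_i=p-1$. Since $\rho(q_1)\geq1$, Lemma \ref{orderjump} gives $\rho(q_{i_j})\geq j$. We have $k(q_1)\geq0$ by (H4), and Proposition \ref{recursion} yields
\[
k(q_m)\geq1+2+\cdots+(t-1)=\binom t2 .
\]

Let $\cL$ be a simple constituent of $H^{q_m}$, with data $w,d,a,b$ as in Section \ref{sec:background}. By (\ref{eq:levels}) we have $d-b\geq\binom t2$. By (\ref{eq:sym}) and (H4) we have $2b\geq w-n+d\geq q_m+d$. Therefore
\[
n\geq d\geq q_m+t(t-1).
\]

It remains to check sharpness. Let $Z$ be defined by the maximal minors of a generic $t\times(t+p-1)$ matrix, so that $n=t(t+p-1)$ and $\cO_Z$ has projective dimension $p$. Here $m=t$ and all $t-1$ gaps have length $p-1$ \cite{RWW}. The top local cohomology module is simple, supported at the origin, and pure of weight $n+tp$ \cite{MHM,schubert}. By (\ref{eq:sym}) and (\ref{eq:levels}), its Hodge filtration starts in level $(n-tp)/2=\binom t2$.
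\end{proof}

\end{document}
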